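\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\cE{c_{_{\rm EHZ}}}
\def\cG{c_{_{\rm G}}}
\def\eps{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title{Symplectic Balls in Convex Bodies with a Finite Rotational Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in every dimension a finite cyclic symmetry is enough to guarantee Viterbo's volume-capacity inequality. More precisely, if a convex body in $\C^n$ is invariant under multiplication by $e^{2\pi i/m}$, and $m$ exceeds a bound which depends only on $n$, then its Gromov width equals its Ekeland-Hofer-Zehnder capacity. No assumption is made on smoothness or curvature.
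\end{abstract}

\section{Introduction and results}

The Ekeland-Hofer-Zehnder capacity $\cE(\Sigma)$ of a convex body $\Sigma\subset\R^{2n}$ is the smallest action of a closed characteristic on its boundary. It ties Hamiltonian dynamics to convex geometry. For instance, Artstein-Avidan and Ostrover~\cite{AO} showed that for a Lagrangian product it is the length of the shortest periodic Minkowski billiard trajectory, and used this to bound that length in terms of volume. Their bound rests on a version, with an extra factor $C^n$ (see~\cite{AMO}), of the inequality
\begin{equation}\label{viterbo}
\cE(\Sigma)^n\le n!\,{\rm Vol}(\Sigma),
\end{equation}
which was conjectured by Viterbo~\cite{V}.

Symplectic embeddings preserve volume, so~\eqref{viterbo} holds whenever $\cE(\Sigma)$ agrees with the Gromov width $\cG(\Sigma)$, which measures the balls that embed symplectically into $\Sigma$. Haim-Kislev and Ostrover~\cite{HO} found, for every $n\ge2$, convex bodies for which~\eqref{viterbo} fails. Since it does hold for bodies invariant under the circle action on $\C^n$, they asked how far this symmetry can be relaxed (see also~\cite{CT}). In this paper we show that a finite cyclic subgroup of the circle suffices in every dimension, and that it already forces the two capacities to agree.

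We call a convex body $\Sigma\subset\C^n$ {\it $m$-symmetric} if $e^{2\pi i/m}\Sigma=\Sigma$. Our main result is the following.

\begin{theorem}\label{main}
For every $n$ there is an integer $m_0(n)$ such that, if $m\ge m_0(n)$ and $\Sigma\subset\C^n$ is an $m$-symmetric convex body, then
$$\cG(\Sigma)=\cE(\Sigma).$$
\end{theorem}

The body may be a polytope, and it need not be close to a ball. The first consequence is the sharp volume bound.

\begin{theorem}\label{volume}
If $m\ge m_0(n)$, then every $m$-symmetric convex body in $\C^n$ satisfies Viterbo's inequality~\eqref{viterbo}.
\end{theorem}

Equality holds for the Euclidean ball. Our next result allows other groups. A subgroup of $U(n)$ is {\it primitive} if it is irreducible and does not permute the summands of any non-trivial direct sum decomposition of $\C^n$.

\begin{theorem}\label{groups}
For every $n$ there is $N(n)$ such that, if a convex body $\Sigma\subset\C^n$ is invariant under a finite primitive subgroup of $U(n)$ of order at least $N(n)$, then $\cG(\Sigma)=\cE(\Sigma)$, and~\eqref{viterbo} holds.
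\end{theorem}

Finally, Theorem~\ref{main} transfers known properties of $\cE$ to the Gromov width.

\begin{proposition}\label{transfer}
Let $m\ge m_0(n)$. Any two $m$-symmetric convex bodies in $\C^n$ satisfy
$$\cG(\Sigma_1+\Sigma_2)^{\frac12}\ge \cG(\Sigma_1)^{\frac12}+\cG(\Sigma_2)^{\frac12}.$$
Moreover, if $n=2$, then all normalized symplectic capacities coincide on the class of $m$-symmetric convex bodies.
\end{proposition}

We now describe the closest earlier results. The case of the full circle is treated by an argument that Gutt, Hutchings and Ramos attribute to Ostrover.

\begin{theorem}[see~\cite{GHR}]
All normalized symplectic capacities coincide on a convex body in $\C^n$ which is invariant under multiplication by all complex numbers of modulus one.
\end{theorem}

Here the optimal ball is simply the inscribed Euclidean ball. For an $m$-symmetric body with $m\ge3$, the inscribed ball gives $\cE\le\frac m\pi\tan(\frac\pi m)\,\cG$. The regular $m$-gon shows that this argument cannot give more, so the embeddings in Theorem~\ref{main} have to be non-linear.

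The first proof of~\eqref{viterbo} for all bodies with a given finite symmetry was obtained recently in dimension four, by a reduction to the Finsler version of Pu's inequality.

\begin{theorem}[Chaidez-Tanny~\cite{CT}]
A convex body in $\R^4=\mathbb H$ which is invariant under right multiplication by the quaternion group of order eight satisfies~\eqref{viterbo}.
\end{theorem}

Chaidez and Tanny ask whether $\cG=\cE$ on that class. As far as we know, no finite group was previously shown to imply this equality in any dimension $2n\ge4$, or to imply~\eqref{viterbo} in any dimension $2n\ge6$.

A second line of work concerns smooth perturbations of the ball. After the local systolic inequalities of~\cite{ABHS,AB} and the work of Edtmair~\cite{Ed} in dimension four, it led to the following.

\begin{theorem}[Abbondandolo-Benedetti-Edtmair~\cite{ABE}]
All normalized symplectic capacities coincide on smooth domains which are sufficiently $C^2$-close to the Euclidean ball in $\R^{2n}$.
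\end{theorem}

This does not apply to $m$-symmetric bodies, whose curvature is not controlled for any $m$. We also mention the preprint~\cite{OA}, which shows that $\cG(K\times K^\circ)=4$ for a centrally symmetric convex body $K$. This is the case of~\eqref{viterbo} that corresponds to the symmetric Mahler conjecture~\cite{AKO}.

Our result has two limitations. The bound $m_0(n)$ depends on the dimension, and we have not tried to estimate it. In addition, the proof does not reach small values of $m$. In particular, it settles neither the centrally symmetric case $m=2$, which is Question~1 in~\cite{HO}, nor the above question of Chaidez and Tanny.

The proof runs as follows. For an $m$-symmetric body, Clarke's dual action principle produces a Lipschitz supersolution of a Hamilton-Jacobi equation on a time interval of length $2\pi/m$. We regularize it so that its second derivatives are of order $1/m$, whatever the curvature of the body. This gives a time-dependent Hamiltonian with periodic flow that lies above the Hamiltonian of the body. We then remove the dependence on time by using the arguments of the $n$ complex coordinates as clocks, one after another. A level set of the resulting autonomous Hamiltonian bounds the required ball.

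Several ingredients are borrowed. Completing an arc to a symmetric loop is a device used by Akopyan and Karasev~\cite{AK}. The regularization is a weighted form of that of Lasry and Lions~\cite{LL}; its use for Hamilton-Jacobi inequalities follows Bernard~\cite{Be}, and our argument with contact points follows~\cite{ALL}. Building a hypersurface from a time-dependent Hamiltonian on a section is the idea behind the embeddings in~\cite{ABHS,Ed}.

\medskip
\noindent{\bf Notations:} A convex body is a compact convex set with non-empty interior. Its support function is $h_\Sigma$ and its gauge function is $g_\Sigma$. We identify $\R^{2n}$ with $\C^n$, write $J$ for multiplication by $i$, and put
$$\omega(u,v)=\langle Ju,v\rangle,\qquad \lambda_x(v)=\tfrac12\omega(x,v),\qquad Q(x)=\tfrac12|x|^2 .$$
The Hamiltonian vector field of $G$ is $J\nabla G$. For a function of time and space, $\nabla$ is the gradient in space and $D$ is the derivative in all variables. We set
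$$\tau=2\pi/m,\qquad R=e^{i\tau},\qquad \kappa=\frac{\tan(\tau/2)}{\tau/2}.$$
The letter $C$ stands for constants depending only on $n$. The constants $K,L,L',\dots$ depend only on $n$ and on constants chosen before them, and ``for small $\tau$'' refers to a threshold of the same kind. None of these depends on the body $\Sigma$ or on the error parameter $\eps$ used below.

\medskip
\noindent{\bf Structure of Paper:} Section~\ref{sec-prelim} contains background material and the statement of Theorem~\ref{periodic}, on the existence of a Hamiltonian with periodic flow. In Section~\ref{sec-main} we deduce the above results from it, and in Section~\ref{sec-construction} we prove it. Two technical statements are proved in the Appendix.

\section{Preliminaries}\label{sec-prelim}

\subsection{Symplectic capacities}

A normalized symplectic capacity assigns to subsets of $\R^{2n}$ a number in $[0,\infty]$. It is monotone under symplectic embeddings, homogeneous of degree two under dilations, and equal to $\pi$ on the unit ball and on the cylinder $\{|x_1|<1\}$. By Gromov's non-squeezing theorem~\cite{G}, one example is the Gromov width
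$$\cG(U)=\sup\{\pi r^2 \;;\; \text{the ball of radius $r$ embeds symplectically into } U\}.$$
It is the smallest normalized capacity. The largest is the cylindrical capacity, defined by embeddings of $U$ into cylinders.

\subsection{The Ekeland-Hofer-Zehnder capacity}

On convex bodies the Ekeland-Hofer and Hofer-Zehnder capacities coincide (see~\cite{HZ}), and $\cE$ is their common value. In particular $\cG\le\cE$. For $u\in L^2([0,t],\C^n)$ put
$$A(u)=\frac12\iint_{0<s<s'<t}\omega\big(u(s),u(s')\big)\,ds\,ds' .$$
This is the symplectic area enclosed by a curve with velocity $u$ and by its chord. We use Clarke's dual action principle~\cite{Cl} in the following form, proved for all convex bodies in~\cite[Section~2.3]{AO}.

\begin{proposition}\label{clarke}
Let $\Sigma\subset\C^n$ be a convex body with the origin in its interior. If $u\in L^2([0,2\pi],\C^n)$ has integral zero, then
$$\cE(\Sigma)\,A(u)\le\frac\pi2\int_0^{2\pi}h_\Sigma^2(u(s))\,ds .$$
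\end{proposition}

\subsection{Generating functions}

Let $G_t$ be a Hamiltonian with flow $\varphi_t$, where $\varphi_0={\rm id}$, and write $x_t=\varphi_t(x_0)$. The action
$${\cal A}(t,x_0)=\int_0^t\big(\lambda(\dot x_s)-G_s(x_s)\big)\,ds$$
satisfies the usual first variation formula
\begin{equation}\label{variation}
d{\cal A}=\lambda(dx_t)-\lambda(dx_0)-G_t(x_t)\,dt .
\end{equation}
Suppose that the midpoint $y=\frac12(x_0+x_t)$ can serve as a coordinate in place of $x_0$. The {\it generating function} of the flow is
$$S(t,y)=\tfrac12\omega(x_0,x_t)-{\cal A}(t,x_0).$$
By~\eqref{variation}, we have $dS=\omega(x_0-x_t,dy)+G_t(x_t)\,dt$, that is,
\begin{equation}\label{genfun}
x_0=y-\tfrac12J\nabla S,\qquad x_t=y+\tfrac12J\nabla S,\qquad G_t(x_t)=\partial_tS .
\end{equation}
Conversely, let $S$ be a smooth function with $S(0,\cdot)=0$ for which the maps $y\mapsto y\pm\frac12J\nabla S$ are diffeomorphisms onto their images. Then~\eqref{genfun} defines a Hamiltonian and its flow. The flow $e^{it}$ of $Q$ has generating function
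$$S^\circ(t,y)=\tan(t/2)\,|y|^2 .$$
We always write $S=S^\circ+k$, and we call $k$ the {\it reduced} generating function.

\subsection{Periodic flows close to the rotation}

We write $f=O_L$ if $|f|\le L\tau^2$ and $|Df|\le L\tau$. The following consequences of the chain rule and the inverse function theorem will be used repeatedly. Consider maps whose first and second derivatives are bounded in terms of $n$. If each of them is perturbed by $O_L$, then their composition is perturbed by $O_{L'}$. If such a map is a diffeomorphism whose inverse obeys similar bounds, then for small $\tau$ its perturbation is a diffeomorphism on a slightly smaller domain, and the inverse is perturbed by $O_{L'}$. Here ``slightly smaller'' means that a boundary strip of any fixed width is removed. When $t$ is only a parameter, no strip in $t$ is needed.

\begin{definition}
Let $U\subset\{|x|<2\}$ be an open set invariant under the circle action. Let $G_t$ be a smooth Hamiltonian, defined on an open set containing $U$, which is $R$-invariant and $\tau$-periodic in $t$. We say that $G$ is an {\rm $L$-loop on $U$} if its trajectories starting in $U$ exist for all times, and

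\noindent{\rm (a)} $\varphi_\tau(x)=Rx$ and ${\cal A}(\tau,x)=0$ for all $x\in U$;

\noindent{\rm (b)} $\varphi_t(x)-e^{it}x=O_L$ and $G_t(\varphi_t(x))-Q(x)=O_L$ on $\R\times U$.

\noindent If $G$ is allowed to jump at one time in each period, being smooth on the closed intervals between the jumps, we call it a {\rm broken} $L$-loop.
\end{definition}

For a loop we have $\varphi_{t+\tau}=R\varphi_t$, and the action over any time interval of length $\tau$ vanishes. In particular $\varphi_{2\pi}={\rm id}$. We call a function $k(t,y)$ {\it regular of size $L$} if it is smooth, $R$-invariant in $y$, and
$$|k|\le L\tau^3,\qquad |Dk|\le L\tau^2,\qquad |D^2k|\le L\tau .$$

\begin{lemma}\label{dictionary}
For small $\tau$ the following hold, after passing each time to a slightly smaller set $U'\subset U$.

\noindent{\rm (i)} The reduced generating function of an $L$-loop on $U$ is regular of size $L'$ on $[-\tau,2\tau]\times U'$, and vanishes for $t=0$ and $t=\tau$. For a broken loop the same holds between the jumps, and the function is continuous across them.

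\noindent{\rm (ii)} A regular function of size $L$ on $[0,\tau]\times U$ which vanishes for $t=0$ and $t=\tau$ determines, by~\eqref{genfun} and periodic extension, a broken $L'$-loop on $U'$.
\end{lemma}

\begin{proof}
By~\eqref{genfun}, the map $(t,y)\mapsto(x_0,x_t,G_t(x_t))$ differs from the one for $Q$ by $(-\frac12J\nabla k,\frac12J\nabla k,\partial_tk)$. Inverting $x_0\mapsto y$ in the first case and $y\mapsto x_0$ in the second, we see that (b) is equivalent to $Dk=O_{L}$, up to a change of $L$. The bound on $|k|$ follows by integrating in $t$. Condition (a) is equivalent to $k(\tau,\cdot)=0$.
\end{proof}

We can now state the theorem from which the results of the introduction follow.

\begin{theorem}\label{periodic}
For every $n$ there is $L$ such that the following holds for small $\tau$. Let $\Sigma\subset\C^n$ be an $m$-symmetric convex body with $\cE(\Sigma)=\pi$, and let $\eps>0$. Then there is an autonomous Hamiltonian $G\ge\frac12g_\Sigma^2-\eps$ which is an $L$-loop on the shell $\{\frac34<|x|<\frac54\}$.
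\end{theorem}

Note that the origin is the centroid of $\Sigma$, and hence an interior point.

\section{Proof of the main results}\label{sec-main}

\subsection{Embedding the ball}

\begin{proof}[{\bf Proof of Theorem~\ref{main}}]
We rescale so that $\cE(\Sigma)=\pi$. Let $G$ be as in Theorem~\ref{periodic}, let $X=J\nabla G$, and let $Y$ be the level set $\{G=\frac12\}$ in the shell. Since $G-Q=O_L$, for small $\tau$ the hypersurface $Y$ is a radial graph over the unit sphere, with slope $O(\tau)$, and $\lambda(X)=\frac12\langle x,\nabla G\rangle>0$ on $Y$. The flow defines a circle action on $Y$. As the action ${\cal A}$ vanishes over a period, every orbit in $Y$ satisfies
\begin{equation}\label{period}
\int_0^{2\pi}\lambda(X)\,dt=\int_0^{2\pi}G\,dt=\pi .
\end{equation}

We first linearize the circle action by Bochner's averaging. Put
$$z(x)=\frac1\tau\int_0^\tau e^{-it}\varphi_t(x)\,dt,\qquad \zeta=\frac z{|z|}\colon Y\to S^{2n-1}.$$
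The integrand is $\tau$-periodic, so $\zeta\circ\varphi_t=e^{it}\zeta$. Moreover $z(x)-x=O_L$, so $\zeta$ is a diffeomorphism and $\zeta^*\omega-\omega|_Y=O(\tau)$. Let
$$\beta=\zeta^*\lambda-\lambda|_Y,\qquad \lambda_s=\lambda|_Y+s\beta\qquad(0\le s\le1).$$
Both $\zeta^*\omega$ and $\omega|_Y$ have $X$ in their kernel. Since they are close to each other, the kernel of $d\lambda_s$ is exactly $\R X$. Also $\zeta^*\lambda(X)=\frac12$, so $\lambda_s(X)>0$, and $\lambda_s$ is a contact form.

Next we use Moser's method. By~\eqref{period}, the function $\beta(X)$ has mean zero on each orbit. Hence $\beta(X)=df(X)$ for the smooth function
$$f=\frac1{2\pi}\int_0^{2\pi}t\;\beta(X)\circ\varphi_t\,dt .$$
There is therefore a unique vector field $Z_s$ with $\iota_{Z_s}d\lambda_s=df-\beta$ and $\lambda_s(Z_s)=-f$. It satisfies ${\cal L}_{Z_s}\lambda_s=-\beta$, so its time-one map $\Psi$ pulls $\lambda_1$ back to $\lambda_0$. Thus $(\zeta\circ\Psi)^*\lambda=\lambda|_Y$.

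Extending $\zeta\circ\Psi$ along rays, we get a symplectomorphism from the open domain bounded by $Y$, with the origin removed, to the punctured open unit ball. Every smaller closed ball embeds into the punctured ball, because a compactly supported Hamiltonian diffeomorphism of the open unit ball can move the origin off it. Finally, $g_\Sigma^2\le1+2\eps$ on $Y$, so the domain bounded by $Y$ lies in $\sqrt{1+2\eps}\,\Sigma$. We conclude that $\cG(\Sigma)\ge\pi/(1+2\eps)$. The threshold for $\tau$ does not depend on $\eps$, and letting $\eps\to0$ completes the proof.
\end{proof}

\subsection{Bounding the capacity in terms of the volume}

A ball of capacity $a$ in $\R^{2n}$ has volume $a^n/n!$. Hence $\cG(\Sigma)^n\le n!\,{\rm Vol}(\Sigma)$, and Theorem~\ref{volume} follows from Theorem~\ref{main}.

\subsection{Primitive groups}

By Jordan's theorem (see~\cite[Theorem~14.12]{Is}), a finite subgroup $\Gamma\subset U(n)$ has an abelian normal subgroup whose index is bounded by a number $j(n)$. The group $\Gamma$ permutes the common eigenspaces of this subgroup. If $\Gamma$ is primitive, there is only one eigenspace. The subgroup then consists of scalars, and is generated by $e^{2\pi i/m}$ with $m\ge|\Gamma|/j(n)$. Theorem~\ref{groups} follows with $N(n)=j(n)\,m_0(n)$.

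\subsection{Minkowski sums and dimension four}

The sum of two $m$-symmetric bodies is $m$-symmetric, and $\cE^{1/2}$ is superadditive under Minkowski addition of convex bodies~\cite{AO1,AO}. This gives the first part of Proposition~\ref{transfer}. For the second, Abbondandolo, Edtmair and Kang~\cite{AEK} proved that the cylindrical capacity of every convex body in $\R^4$ equals $\cE$. So the smallest and the largest normalized capacities agree on the class in question.

\section{Construction of the periodic flow}\label{sec-construction}

In this section we prove Theorem~\ref{periodic}. We fix an $m$-symmetric convex body $\Sigma$ with $\cE(\Sigma)=\pi$, and we may assume that $0<\eps\le\tau^2$.

\subsection{A Hamilton-Jacobi inequality}

Let
$$V(u)=\min\big\{\tfrac12h_\Sigma^2(u),\ \tfrac12(1+4\tau^2)|u|^2\big\}.$$
The next lemma, proved in the Appendix, is the only place where the value of the capacity is used.

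\begin{lemma}\label{twisted}
Let $\tau\le\frac14$. Every $u\in L^2([0,\tau],\C^n)$ satisfies
$$A(u)+\frac1{2\kappa\tau}\Big|\int_0^\tau u\,\Big|^2\le\int_0^\tau V(u).$$
\end{lemma}

Taking $u$ constant gives $V(u)\ge|u|^2/2\kappa$. Hence $W(u)=V(u)-\frac12|u|^2$ satisfies $|W(u)|\le2\tau^2|u|^2$. The Legendre transform of $V$ is
$$H(x)=\sup_u\,\{\langle x,u\rangle-V(u)\}=\max\Big\{\tfrac12g_\Sigma^2(x),\ \frac{Q(x)}{1+4\tau^2}\Big\}.$$
It is enough to construct $G$ with $G\ge H-\eps$.

Write $z=(t,y)$ and $x^\circ(z)=(1+i\tan\frac t2)\,y$. By~\eqref{genfun}, the inequality $G_t\ge H-\eps$ is equivalent to
\begin{equation}\label{HJ}
\partial_tk\ge F(z,\nabla k)-\eps,\qquad\text{where}\quad F(z,P)=H\big(x^\circ+\tfrac12JP\big)-Q(x^\circ).
\end{equation}
Completing the square, we have
\begin{equation}\label{sup}
F(z,P)=\max_u\big\{\alpha_u(z)-\tfrac12\langle Ju,P\rangle\big\},\qquad \alpha_u(z)=-\tfrac12|x^\circ(z)-u|^2-W(u).
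\end{equation}
Let $|t|\le2\tau$, $|y|\le2$ and $|P|\le\tau$. Comparison with $u=x^\circ(z)$ shows that a maximizer $u$ in~\eqref{sup} satisfies $|u-x^\circ(z)|\le C\tau$. For this $u$, at all points within distance $10\tau$ of $z$,
\begin{equation}\label{alpha}
|\alpha_u|\le C\tau^2,\qquad |D\alpha_u|\le C\tau,\qquad |D^2\alpha_u|\le C .
\end{equation}
It follows that on the same range of $z$ and $P$,
\begin{equation}\label{lip}
|F(z,0)|\le C\tau^2,\qquad |F(z,P)-F(z',P')|\le C\tau|z-z'|+2|P-P'| .
\end{equation}

\begin{definition}
An {\rm $\eps$-supersolution of size $L$} is a locally Lipschitz function $k(t,y)$, $R$-invariant in $y$, which satisfies $|k|\le L\tau^3$, $|Dk|\le L\tau^2$ and~\eqref{HJ} almost everywhere.
\end{definition}

The maximum and the minimum of two $\eps$-supersolutions are again $\eps$-supersolutions. By~\eqref{sup}, inequality~\eqref{HJ} is equivalent to the family of linear inequalities
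\begin{equation}\label{linear}
D_uk:=\partial_tk+\tfrac12\langle Ju,\nabla k\rangle\ \ge\ \alpha_u-\eps\qquad(u\in\C^n).
\end{equation}
By continuity, \eqref{linear} may be integrated along every segment in the direction $(1,\frac12Ju)$ in the interior of the domain.

\begin{lemma}\label{first}
For small $\tau$ there is a function $k_0$ on $[0,\tau]\times\{|y|\le2\}$ which is an $\eps$-supersolution of size $C$ for every $\eps>0$, and satisfies $k_0(0,\cdot)=0$ and $k_0(\tau,\cdot)\le0$.
\end{lemma}

\begin{proof}
For $0\le t\le2\tau$ let $k_0=S-S^\circ$, where
$$S(t,y)=\sup_{u\in L^2([0,t],\C^n)}\Big\{\Big\langle y,\int_0^tu\Big\rangle+A(u)-\int_0^tV(u)\Big\}.$$
This function is $R$-invariant and vanishes for $t=0$. By Lemma~\ref{twisted},
$$S(\tau,y)\le\sup_p\Big\{\langle y,p\rangle-\frac{|p|^2}{2\kappa\tau}\Big\}=S^\circ(\tau,y).$$

To estimate the size, we rescale time to $[0,1]$. With $\bar u$ denoting the mean of $u$, we get
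$$S(t,y)=\sup_{u\in L^2([0,1],\C^n)}\Big\{t\langle y,\bar u\rangle-t\int_0^1V(u)+t^2A(u)\Big\}.$$
Constant $u$ give $S\ge tH(y)$. On the other hand, if $e=\|u-\bar u\|_{L^2}$, then $|A(u)|\le|\bar u|e+e^2$ and $\int V(u)\ge(|\bar u|^2+e^2)/2\kappa$. Maximizing over $e$ and then over $\bar u$ gives $S\le(1+C\tau^2)\,tQ(y)$. Therefore $|k_0|\le C\tau^3$ for $|y|\le3$.

The function $S$ is convex in $y$, and $|\nabla^2S^\circ|\le C\tau$. Comparing values at distance $\tau$ gives $|\nabla k_0|\le C\tau^2$ for $|y|\le2$. Reversing time in $u$ changes the sign of $A(u)$, so in the supremum we may assume that $A(u)\ge0$. Hence $S$ is also convex in $t$. For $0<t\le\tau$ this gives
$$H(y)\le\partial_tS\le\frac{S(2\tau,y)-S(\tau,y)}\tau ,$$
and thus $|\partial_tk_0|\le C\tau^2$.

Finally, continue a velocity on $[0,t]$ with integral $p$ by a constant $u$ for a time $s$. This adds $\frac s2\omega(p,u)$ to the area, so
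$$S(t+s,y)\ge S\big(t,y-\tfrac s2Ju\big)+s\big(\langle y,u\rangle-V(u)\big).$$
At a point of differentiability we obtain $\partial_tS\ge\langle y+\frac12J\nabla S,u\rangle-V(u)$ for all $u$. This is~\eqref{HJ} with $\eps=0$.
\end{proof}

\subsection{Operations on supersolutions}

Set $\delta=1/(20n^{3/2})$. For $0\le j\le n$ and $a\ge0$ let
$$d_j(x)=\min\big\{2-|x|,\ \max_{l\le j}|x_l|\big\},\qquad U_j(a)=\{d_j>a\},$$
where $x_1,\dots,x_n$ now denote the complex coordinates of $x$, and the empty maximum is zero. The function $d_j$ is $1$-Lipschitz and invariant under the circle action. Below, $I\subset[-\tau,2\tau]$ is a compact interval and $r\le2$.

The first operation patches two supersolutions together.

\begin{lemma}\label{patch}
Let $k$ be an $\eps$-supersolution of size $L$ on $I\times\{|y|\le r\}$, and let $k'$ be one on the part of this set where $d_j(y)>b-\delta$. For small $\tau$ there is an $\eps$-supersolution of size $L+3$ on $I\times\{|y|\le r\}$ which equals $k'$ where $d_j\ge b+\delta$, equals $k$ where $d_j\le b-\delta/2$, and lies between $k$ and $k'$ elsewhere.
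\end{lemma}

\begin{proof}
Let $\rho_\pm=\tau^2\max\{0,\ b-d_j(y)\pm2t\}$. Then $\pm\partial_t\rho_\pm\ge2|\nabla\rho_\pm|$ almost everywhere. By~\eqref{lip}, both $k'+\rho_+$ and $k'-\rho_-$ satisfy~\eqref{HJ}, and hence so does
$$\max\big\{k'-\rho_-,\ \min\{k,\ k'+\rho_+\}\big\}.$$
This function lies between $k$ and $k'$. Where $d_j\ge b+\delta$ we have $\rho_\pm=0$, so it equals $k'$. Where $d_j\le b-\delta/2$ we have $\rho_\pm\ge2L\tau^3$, so it equals $k$, and it can be extended by $k$.
\end{proof}

We say that $k$ is {\it $K$-flat} at $z$ if there is an affine function $\ell$ such that $|k(z')-\ell(z')|\le K\tau|z'-z|^2$ for all $z'$ in the domain with $|z'-z|\le\tau/20$. The second operation makes a supersolution flat at the two ends of a period.

\begin{lemma}\label{ends}
Let $k$ be an $\eps$-supersolution of size $L$ on $[0,\tau]\times\{|y|\le2\}$, with $k(0,\cdot)=0$ and $k(\tau,\cdot)\le0$. For small $\tau$ there is an $\eps$-supersolution of size $L'$ on $[-\tau,2\tau]\times\{|y|\le2-\delta/2\}$ which equals $k$ for $\tau/4\le t\le3\tau/4$, and which vanishes and is $L'$-flat at all points with $t=0$ or $t=\tau$.
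\end{lemma}

\begin{proof}
Let $f_0(y)=F(0,y,0)-\eps$ and $f_1(y)=F(\tau,y,0)-\eps$. By~\eqref{lip} these functions are bounded by $C\tau^2$ and are $C\tau$-Lipschitz. Again by~\eqref{lip}, for large $K$ the functions
$$b_0=tf_0(y)+K\tau\,t|t|,\qquad b_1=(t-\tau)f_1(y)+K\tau\,(t-\tau)|t-\tau|$$
are $\eps$-supersolutions. We take $K$ so large that, for $0\le t\le\tau$, we have $b_1\le b_0$, and also $b_0\ge k$ when $t\ge\tau/4$ and $b_1\le k$ when $t\le3\tau/4$. Define the new function as $b_0$ for $t\le0$, as $\max\{b_1,\min\{k,b_0\}\}$ for $0\le t\le\tau$, and as $b_1$ for $t\ge\tau$. It is continuous, vanishes for $t=0,\tau$, and equals $k$ for $\tau/4\le t\le3\tau/4$.

It remains to check flatness. Let $u$ be a maximizer in~\eqref{sup} at $((0,y),0)$. Integrating~\eqref{linear} along the segment that starts at time $0$ and ends at $(t,y)$, and using~\eqref{alpha}, we get
$$k(t,y)\ge tf_0(y)-C\tau t^2 .$$
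In the same way, integrating from $(t,y)$ up to time $\tau$ gives
$$k(t,y)\le(t-\tau)f_1(y)+C\tau(t-\tau)^2 .$$
So for large $K$ the new function is within $K\tau t^2$ of $tf_0(y)$ when $|t|\le\tau/4$. Likewise, it is within $K\tau(t-\tau)^2$ of $(t-\tau)f_1(y)$ when $|t-\tau|\le\tau/4$. Since $f_0$ and $f_1$ are $C\tau$-Lipschitz, flatness follows.
\end{proof}

The third operation bounds the second derivatives, with no loss in the inequality and without changing the function at its flat points. The proof is in the Appendix.

\begin{proposition}\label{regularize}
For all $L$ and $K$ there is $L'$ such that the following holds for small $\tau$. Let $k$ be an $\eps$-supersolution of size $L$ on $\Omega=I\times\{|y|\le r\}$, and let $\Omega'$ be the set of points of $\Omega$ at distance more than $\tau/20$ from its boundary. Then there is an $\eps$-supersolution $\tilde k$ of size $L'$ on $\Omega'$, of class $C^{1,1}$ with $|D^2\tilde k|\le L'\tau$, which agrees with $k$ at every point of $\Omega'$ where $k$ is $K$-flat.
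\end{proposition}

We shall also need to pass from $\tilde k$ to a smooth function. Let $\tilde k_\eta$ be its convolution with a radial kernel of width $\eta$. As $\eta\to0$, it converges to $\tilde k$ in $C^1$ on compact sets, with the same bound on second derivatives, and it converges in $C^2$ where $\tilde k$ is smooth. Let $\chi$ be an $R$-invariant cutoff function supported in an open set where $\tilde k$ is smooth. For small $\eta$, the function
\begin{equation}\label{mollify}
\chi\tilde k+(1-\chi)\tilde k_\eta
\end{equation}
is a $2\eps$-supersolution on any given compact part of $\Omega'$, is regular of size $CL'$, and equals $\tilde k$ where $\chi=1$.

Suppose in addition that $\tilde k$ and $\chi$ vanish for $t=0$ and $t=\tau$. Then in~\eqref{mollify} we may replace $\tilde k_\eta$ by
$$\tilde k_\eta-(1-t/\tau)\,\tilde k_\eta(0,\cdot)-(t/\tau)\,\tilde k_\eta(\tau,\cdot).$$
The correction tends to zero in $C^1$, and its second derivatives are bounded by $CL'\tau$. So the same conclusions hold, and the result vanishes for $t=0$ and $t=\tau$.

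\subsection{Removing the dependence on time}

\begin{proposition}\label{induction}
For $0\le j\le n$ there is $L_j$ such that, for small $\tau$ and every $\eps>0$, there is an autonomous Hamiltonian $G^j\ge H-\eps$ on $U_j(10j\delta)$ which is an $L_j$-loop on $U_j(10j\delta+\delta)$.
\end{proposition}

On the shell $\{\frac34<|x|<\frac54\}$ we have $d_n\ge3/(4\sqrt n)>10n\delta+\delta$. Hence the case $j=n$ is Theorem~\ref{periodic}.

\begin{proof}[{\bf Proof of Proposition~\ref{induction}}]
For $j=0$ the sets are empty. Assume the statement for some $j<n$, and put $a=10j\delta$. Since $\eps$ is arbitrary, it is enough to construct $G^{j+1}\ge H-4\eps$ from $G^j\ge H-\eps$, where $4\eps\le\tau^2$. By Lemma~\ref{dictionary}, the reduced generating function $k^j$ of $G^j$ is a regular $\eps$-supersolution on $[-\tau,2\tau]\times U_j(a+2\delta)$, and vanishes for $t=0,\tau$. All sizes below are bounded in terms of $n$ and $L_j$. When $j=0$, the references to $k^j$ are simply omitted.

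In Steps I and II we extend $G^j$ to a time-dependent loop on a whole ball. In Step III we make this loop autonomous on a larger set.

\medskip
\noindent{\bf Step I:} We construct a broken loop which agrees with $G^j$ in the middle of each period.

Apply Lemma~\ref{patch} on $[0,\tau]$ to $k_0$ and $k^j$, with $b=a+3\delta$. The result equals $k^j$ on $U_j(a+4\delta)$. Since it lies between $k_0$ and $k^j$, it vanishes for $t=0$ and is non-positive for $t=\tau$. So we can apply Lemma~\ref{ends} to it. The function obtained is flat at the points with $t=0,\tau$, where it vanishes. It is also flat on $(0.3\tau,0.7\tau)\times U_j(a+4.5\delta)$, since near these points it equals $k^j$.

Now apply Proposition~\ref{regularize}, followed by the smoothing described after it. We get a regular $2\eps$-supersolution on $[0,\tau]\times\{|y|<2-\delta\}$ which vanishes for $t=0,\tau$, and equals $k^j$ on $[\tau/3,2\tau/3]\times U_j(a+5\delta)$. By Lemma~\ref{dictionary}, it determines a broken loop $G'_t\ge H-2\eps$, with jumps at $t\in\tau\Z$. The values of $d_j$ at a midpoint and at the corresponding endpoints differ by $O(\tau^2)$, and therefore
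\begin{equation}\label{middle}
G'_t=G^j\quad\text{on } U_j(a+5.5\delta)\quad\text{for }\ \tau/3\le t\le2\tau/3 .
\end{equation}

\medskip
\noindent{\bf Step II:} We remove the jump, and obtain agreement with $G^j$ at all times.

Let $\varphi'_t$ be the flow of $G'$. The shifted Hamiltonian $G'_{t+\tau/2}$ has flow $\varphi'_{t+\tau/2}\circ(\varphi'_{\tau/2})^{-1}$. It is again a broken loop: condition (a) holds because the action over any period vanishes, and (b) is preserved by composition and inversion, with a larger constant. Let $k'$ be its reduced generating function on
$$[-\tau/6,7\tau/6]\times\{|y|\le2-2\delta\}.$$
This is a $2\eps$-supersolution which is regular away from $t=\tau/2$ and vanishes for $t=0,\tau$.

We claim that $k'=k^j$ on $U_j(a+6\delta)$ when $t$ is within $\tau/6$ of $0$ or of $\tau$. Indeed, at these times the two Hamiltonians agree by~\eqref{middle}, and the two flows and their actions agree at $t=0$ and at $t=\tau$.

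Apply Lemma~\ref{patch} to $k'$ and $k^j$, with $b=a+7\delta$. The result equals $k^j$ on $U_j(a+8\delta)$ at all times. By the claim, it equals $k'$ for all $y$ when $t$ is within $\tau/6$ of $0$ or of $\tau$. It is therefore flat where $d_j>a+8.5\delta$, and also where $t$ is within $\tau/10$ of $0$ or of $\tau$.

Proposition~\ref{regularize} and~\eqref{mollify} now give a regular $4\eps$-supersolution on $[0,\tau]\times\{|y|<2-3\delta\}$. It equals $k^j$ on $U_j(a+9\delta)$, and it equals $k'$ when $t$ is within $\tau/12$ of $0$ or of $\tau$. Near these two times its Hamiltonian $G_t$ coincides with $G'_{t+\tau/2}$, so the periodic extension of $G_t$ is smooth. We have thus found a loop $G_t$ on $\{|x|<2-4\delta\}$ such that, for all $t$,
\begin{equation}\label{agree}
G_t\ge H-4\eps,\qquad\text{and}\qquad G_t=G^j\ \text{ on } U_j(a+10\delta).
\end{equation}

\medskip
\noindent{\bf Step III:} We use the argument of $x_{j+1}$ as a clock.

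Let $\varphi_t$ be the flow of $G_t$, and consider the section
$$\Pi=\{x\;;\; x_{j+1}\in\R,\ \ x_{j+1}>\delta,\ \ |x|<2-4\delta\}.$$
Write $x'\in\C^{n-1}$ for the coordinates other than $x_{j+1}$. The restrictions of $\omega$ and $\lambda$ to $\Pi$ are the standard forms $\omega'$ and $\lambda'$ in the variable $x'$. On $(\R/2\pi\Z)\times\Pi$ define
$$\Theta(t,x)=\varphi_t(x),\qquad E(t,x)=G_t(\varphi_t(x)).$$
These differ from $e^{it}x$ and $Q(x)$ by $O_L$. For the unperturbed maps, both $\Theta$ and $(t,E,x')$ are diffeomorphisms onto their images, with bounds depending only on $\delta$. For small $\tau$, the same is then true of the perturbed maps on a slightly smaller domain. Hence
$$\widehat G=E\circ\Theta^{-1}$$
is a well-defined smooth function on $\widehat U=\{|x_{j+1}|>2\delta,\ |x|<2-5\delta\}$. It is $R$-invariant, because $\Theta(t+\tau,x)=R\,\Theta(t,x)$ and $E$ is $\tau$-periodic. The value of $\widehat G$ at any point is the value there of some $G_t$. So~\eqref{agree} gives $\widehat G\ge H-4\eps$, and $\widehat G=G^j$ on $\widehat U\cap U_j(a+10\delta)$.

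We check that $\widehat G$ is a loop on a slightly smaller set. By~\eqref{variation},
\begin{equation}\label{cartan}
\Theta^*\lambda-E\,dt=\lambda'+d{\cal A},\qquad\text{and hence}\qquad \Theta^*\omega=\omega'+dE\wedge dt .
\end{equation}
In the coordinates $(t,E,x')$, the Hamiltonian flow of $\widehat G=E$ is therefore translation in $t$. In particular, its time-$\tau$ map is $R$. Along a trajectory $x'$ is constant, so by~\eqref{cartan} its action over a time $\tau$ is the increment of ${\cal A}$. This increment is zero, since the trajectory runs from a point $(t,x)$ to $(t+\tau,x)$ and ${\cal A}$ is $\tau$-periodic. This proves~(a).

The chart $(t,E,x')$ and its inverse are $O_{L'}$-perturbations of those for $Q$. Consequently, the flow of $\widehat G$ and the function $\widehat G$ itself differ from $e^{it}x$ and $Q$ by $O_{L''}$. This proves~(b).

Finally, $U_{j+1}(a+10\delta)$ is covered by $U_j(a+10\delta)$ and $\widehat U$. We define $G^{j+1}$ on it as $G^j$ on the first set and as $\widehat G$ on the second; the two agree on the overlap. A point of $U_{j+1}(a+11\delta)$ either lies in $U_j(a+11\delta)$, or satisfies $|x_{j+1}|>a+11\delta$. Its trajectory under $G^j$, respectively $\widehat G$, stays within $O(\tau^2)$ of its orbit under the circle action, and is therefore a trajectory of $G^{j+1}$. Thus $G^{j+1}$ is an $L_{j+1}$-loop on $U_{j+1}(a+11\delta)$, where $L_{j+1}$ depends only on $n$ and $L_j$. This completes the induction, and the proof of Theorem~\ref{periodic}.
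\end{proof}

The constant $L_j$ grows at each of the $n$ steps, and $\tau$ must be small in comparison with $1/L_n$. This is the main reason why $m_0$ depends on the dimension.

\section{Appendix}

Here we prove Lemma~\ref{twisted} and Proposition~\ref{regularize}.

\begin{proof}[{\bf Proof of Lemma~\ref{twisted}}]
Write $p=\int_0^\tau u$ and $V_0=\frac12h_\Sigma^2$.

\medskip
\noindent{\bf Step I:} We first prove the inequality with $V_0$ in place of $V$. Extend $u$ to $[0,2\pi]$ by $u(t+\tau)=Ru(t)$. The extension is the velocity of a closed curve made of $m$ arcs. Their chords $R^lp$ form a positively oriented regular polygon in a complex line, whose area is
$$\frac m4\cot(\tau/2)\,|p|^2=\frac{m|p|^2}{2\kappa\tau}.$$
The closed curve thus has area $m\big(A(u)+|p|^2/2\kappa\tau\big)$. Since $V_0$ is $R$-invariant and $\cE(\Sigma)=\pi$, Proposition~\ref{clarke} gives
\begin{equation}\label{untruncated}
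A(u)+\frac{|p|^2}{2\kappa\tau}\le\int_0^\tau V_0(u).
\end{equation}
In particular $V_0(u)\ge|u|^2/2\kappa$.

\medskip
\noindent{\bf Step II:} Let $T$ be the set of times where $V(u)<V_0(u)$, let $\theta\tau$ be its measure, and let $T'$ be its complement. We may assume that $\theta>0$. Let $u'$ equal $u$ on $T'$ and zero on $T$, and let $p'=\int u'$. If $\theta<1$, we delete the times in $T$ and slow down uniformly, so that the curve with velocity $u'$ is traversed in time $\tau$. Then~\eqref{untruncated} gives
$$A(u')+\frac{|p'|^2}{2\kappa\tau}\le(1-\theta)\int_{T'}V_0(u),$$
which is trivial for $\theta=1$. Using $V_0(u)\ge|u|^2/2\kappa$ and $\kappa\ge1$, we obtain
$$\int_0^\tau V(u)\ge A(u')+\frac{|p'|^2}{2\kappa\tau}+\frac1{2\kappa}\Big(\theta\int_{T'}|u|^2+\int_T|u|^2\Big)+2\tau^2\int_T|u|^2 .$$
Let $w$ be the mean of $u$ over $T$, let $e=u-w$, and set $\Delta^2=\theta\int_{T'}|e|^2+\int_T|e|^2$. Since $p=p'+\theta\tau w$, expanding the squares gives
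$$\theta\int_{T'}|u|^2+\int_T|u|^2=\Delta^2+\frac{|p|^2-|p'|^2}\tau .$$
As $\kappa\le2$, it follows that
\begin{equation}\label{gain}
\int_0^\tau V(u)\ge A(u')+\frac{|p|^2}{2\kappa\tau}+\frac{\Delta^2}4+2\theta\tau^3|w|^2 .
\end{equation}

The difference $A(u)-A(u')$ involves only pairs of times of which at least one lies in $T$, and
$$|\omega(u(s),u(s'))|\le|w|\big(|e(s)|+|e(s')|\big)+|e(s)|\,|e(s')| .$$
By the Cauchy-Schwarz inequality, $\int_T|e|\le\sqrt{\theta\tau}\,\Delta$ and $\sqrt\theta\int_0^\tau|e|\le\sqrt\tau\,\Delta$. Hence, for $\tau\le\frac14$,
$$|A(u)-A(u')|\le\sqrt{\theta\tau^3}\,|w|\,\Delta+\frac\tau2\Delta^2\le\frac{\Delta^2}4+2\theta\tau^3|w|^2 .$$
Together with~\eqref{gain}, this proves the lemma.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{regularize}}]
We rescale by setting $f(z)=\tau^{-3}k(\tau z)$, and keep the names $t$, $z$ and $\Omega$ for the rescaled objects. Then $\Omega$ is a compact convex set on which $-1\le t\le2$ and $|f|,|Df|\le L$. The inequalities~\eqref{linear} become
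\begin{equation}\label{rescaled}
D_uf\ge\beta_u,\qquad \beta_u(z)=\tau^{-2}\big(\alpha_u(\tau z)-\eps\big).
\end{equation}
A smooth function which touches $f$ from above or from below at an interior point satisfies~\eqref{rescaled} at that point. This is seen by integrating~\eqref{rescaled} along a short segment that starts or ends there.

Let $\Lambda$ be a large constant, depending on $n$, $K$ and $L$. For $\sigma=\pm1$, consider the test functions
$$e^{\sigma t}q(z),\qquad\text{where}\quad q(z)=-\sigma\frac\Lambda2|z|^2+\text{an affine function}.$$
Let ${\cal E}_+f$ be the supremum of the test functions with $\sigma=1$ that lie below $f$. Let ${\cal E}_-f$ be the infimum of those with $\sigma=-1$ that lie above $f$. Both operations preserve $R$-invariance.

\medskip
\noindent{\bf Step I:} We locate the contact points. Put $g=e^{-\sigma t}f$; this function is bounded by $M$ and is $M$-Lipschitz, with $M=CL$. The function $e^{-\sigma t}{\cal E}_\sigma f+\sigma\frac\Lambda2|z|^2$ is the convex envelope of $g+\frac\Lambda2|z|^2$ when $\sigma=1$, and the concave envelope of $g-\frac\Lambda2|z|^2$ when $\sigma=-1$. So for every interior point $z$ there is an admissible test function $e^{\sigma t}q$ that equals ${\cal E}_\sigma f$ at $z$, and $z$ is a convex combination
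$$z=\sum_l\theta_lz_l,\qquad\text{where}\quad q(z_l)=g(z_l).$$

Comparing $q$ and $g$ at the midpoint of two contact points gives $\frac\Lambda8|z_l-z_{l'}|^2\le\frac M2|z_l-z_{l'}|$. Hence all the $z_l$ lie within $4M/\Lambda$ of $z$, and we take $\Lambda$ so large that $4M/\Lambda<1/100$. From now on, let $z$ be at distance at least $1/50$ from the boundary. Then the $z_l$ are interior points, so $|Dq(z_l)|\le M$. Since $Dq$ is affine, $|Dq(z)|\le M$ as well. Thus on this smaller domain ${\cal E}_\sigma f$ and its derivative are bounded by $CL$, independently of $\Lambda$.

\medskip
\noindent{\bf Step II:} We show that ${\cal E}_\sigma f$ is a supersolution on the smaller domain. Suppose that it is differentiable at $z$. Its derivative there is that of $e^{\sigma t}q$. Let $u$ be a maximizer in~\eqref{sup} for this point and this gradient, in the original scale. It is enough to verify~\eqref{rescaled} at $z$ for this one $u$.

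By~\eqref{alpha} and since $\eps\le\tau^2$, the second derivatives of $b=e^{-\sigma t}\beta_u$ are bounded by $C$ on the unit ball around $z$. At each contact point the test function satisfies~\eqref{rescaled}, that is,
$$D_uq(z_l)+\sigma q(z_l)\ge b(z_l).$$
We average these inequalities with the weights $\theta_l$. Put $v=\sum\theta_l|z_l-z|^2$. The function $D_uq$ is affine, while
$$\sum_l\theta_l\,\sigma q(z_l)=\sigma q(z)-\frac\Lambda2v,\qquad \sum_l\theta_l\,b(z_l)\ge b(z)-Cv .$$
Therefore
$$D_uq(z)+\sigma q(z)\ge b(z)+\Big(\frac\Lambda2-C\Big)v\ge b(z)$$
for $\Lambda\ge2C$, as required. The term $\frac\Lambda2v$, which absorbs the error, is produced by the weight $e^{\sigma t}$.

\medskip
\noindent{\bf Step III:} Let $\tilde f={\cal E}_+({\cal E}_-f)$, where the second envelope is taken over the convex set of points at distance at least $1/50$ from the boundary of $\Omega$. By Steps I and II applied twice, $\tilde f$ is a supersolution of size $CL$ on $\Omega'$.

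We bound its second derivatives. The function $g=e^{-t}{\cal E}_-f$ is the product of $e^{-2t}$ and a bounded Lipschitz function whose Hessian is at most $\Lambda$. Hence its Hessian, in the sense of distributions, is at most $\Lambda'=C(\Lambda+L)$. The Hessian of $\tilde g=e^{-t}\tilde f$ is at least $-\Lambda$ by construction. For the upper bound, let $z_l$ be the contact points of $z$ for the second envelope. Since $\tilde g+\frac\Lambda2|z|^2$ is convex and lies below $g+\frac\Lambda2|z|^2$, for small $h$ we have
$$\tilde g(z+h)+\tilde g(z-h)-2\tilde g(z)\le\sum_l\theta_l\big(g(z_l+h)+g(z_l-h)-2g(z_l)\big)\le\Lambda'|h|^2 .$$
Thus $\tilde f$ is of class $C^{1,1}$, with $|D^2\tilde f|\le C(\Lambda+L)$.

\medskip
\noindent{\bf Step IV:} Suppose that $k$ is $K$-flat at the point corresponding to $z\in\Omega'$. By flatness near $z$, and by the Lipschitz bound away from $z$, each of the functions $e^{\pm t}f$ differs from its tangent plane at $z$ by at most $C(K+L)|z'-z|^2$ on all of $\Omega$. For large $\Lambda$ there are therefore a test function with $\sigma=-1$ above $f$, and a test function with $\sigma=1$ below $f$, both equal to $f$ at $z$.

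The first shows that ${\cal E}_-f(z)=f(z)$. The second also lies below ${\cal E}_-f$, and shows that $\tilde f(z)=f(z)$. Scaling back, $\tilde k(z)=\tau^3\tilde f(z/\tau)$ has all the required properties.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} Abbondandolo, A., Benedetti, G. {\it On the local systolic optimality of Zoll contact forms,} Geom. Funct. Anal. 33 (2023).

\bibitem{ABE} Abbondandolo, A., Benedetti, G., Edtmair, O. {\it Symplectic capacities of domains close to the ball and Banach-Mazur geodesics in the space of contact forms,} arXiv:2312.07363.

\bibitem{ABHS} Abbondandolo, A., Bramham, B., Hryniewicz, U., Salom\~ao, P. {\it Sharp systolic inequalities for Reeb flows on the three-sphere,} Invent. Math. 211 (2018), 687--778.

\bibitem{AEK} Abbondandolo, A., Edtmair, O., Kang, J. {\it On closed characteristics of minimal action on a convex three-sphere,} arXiv:2412.01777.

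\bibitem{AK} Akopyan, A., Karasev, R. {\it Estimating symplectic capacities from lengths of closed curves on the unit spheres,} arXiv:1801.00242.

\bibitem{ALL} Alvarez, O., Lasry, J.-M., Lions, P.-L. {\it Convex viscosity solutions and state constraints,} J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{AKO} Artstein-Avidan, S., Karasev, R., Ostrover, Y. {\it From symplectic measurements to the Mahler conjecture,} Duke Math. J. 163 (2014), 2003--2022.

\bibitem{AMO} Artstein-Avidan, S., Milman, V., Ostrover, Y. {\it The M-ellipsoid, symplectic capacities and volume,} Comment. Math. Helv. 83 (2008), 359--369.

\bibitem{AO1} Artstein-Avidan, S., Ostrover, Y. {\it A Brunn-Minkowski inequality for symplectic capacities of convex domains,} Int. Math. Res. Not. (2008), rnn044.

\bibitem{AO} Artstein-Avidan, S., Ostrover, Y. {\it Bounds for Minkowski billiard trajectories in convex bodies,} Int. Math. Res. Not. (2014), no. 1, 165--193.

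\bibitem{Be} Bernard, P. {\it Existence of $C^{1,1}$ critical sub-solutions of the Hamilton-Jacobi equation on compact manifolds,} Ann. Sci. \'Ecole Norm. Sup. 40 (2007), 445--452.

\bibitem{CT} Chaidez, J., Tanny, S. {\it The Pu inequality and the Viterbo conjecture with finite symmetry,} arXiv:2610.31906.

\bibitem{Cl} Clarke, F. H. {\it A classical variational principle for periodic Hamiltonian trajectories,} Proc. Amer. Math. Soc. 76 (1979), 186--188.

\bibitem{Ed} Edtmair, O. {\it Disk-like surfaces of section and symplectic capacities,} Geom. Funct. Anal. 34 (2024).

\bibitem{G} Gromov, M. {\it Pseudoholomorphic curves in symplectic manifolds,} Invent. Math. 82 (1985), 307--347.

\bibitem{GHR} Gutt, J., Hutchings, M., Ramos, V. G. B. {\it Examples around the strong Viterbo conjecture,} arXiv:2003.10854.

\bibitem{HO} Haim-Kislev, P., Ostrover, Y. {\it A counterexample to Viterbo's conjecture,} arXiv:2405.16513.

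\bibitem{HZ} Hofer, H., Zehnder, E. {\it Symplectic Invariants and Hamiltonian Dynamics,} Birkh\"auser, Basel, 1994.

\bibitem{Is} Isaacs, I. M. {\it Character Theory of Finite Groups,} Academic Press, New York, 1976.

\bibitem{LL} Lasry, J.-M., Lions, P.-L. {\it A remark on regularization in Hilbert spaces,} Israel J. Math. 55 (1986), 257--266.

\bibitem{OA} OpenAI. {\it Symplectic balls in symmetric polar products,} preprint, 2026, github.com/openai/math.

\bibitem{V} Viterbo, C. {\it Metric and isoperimetric problems in symplectic geometry,} J. Amer. Math. Soc. 13 (2000), 411--431.

\end{thebibliography}
\end{document}
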